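\documentclass[pre,preprint]{revtex4-1}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Free-boson bound on the helicity modulus of the five-state clock model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The five-state clock model has been suspected of undergoing something weaker
than a Kosterlitz-Thouless (KT) transition, and the evidence that it behaves
as a free boson instead is numerical. We prove that the free boson is an
extremal case. For every ferromagnetic five-state model on the square
lattice, at every temperature and system size, the stiffness $K$ under a
twist of $2\pi/5$ and the stiffness $K^*$ of the dual model obey
$KK^*\ge(5/2\pi)^2$. Equality holds only if the response to all quantized
twists is that of a free boson. For the cosine potential, the finite-twist
helicity modulus is therefore at least $0.7956\,T$ at and below the self-dual
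temperature. This is the value that field theory predicts at that
temperature, and it exceeds the KT jump by about $25\%$. An upper transition
of KT strength or weaker thus forces three phases. The existence of the
massless phase itself is not proved.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A two-dimensional spin system with a discrete symmetry can behave at long
distances as if the symmetry were continuous. The standard example is the
$q$-state clock model on the square lattice,
\begin{equation}
H=-\sum_{\langle ij\rangle}\cos(\theta_i-\theta_j),\qquad
\theta_i=2\pi n_i/q,\quad n_i\in\mathbb Z_q,
\label{eq:h}
\end{equation}
where we set the coupling and the Boltzmann constant to one and write
$\beta=1/T$. For $q\ge5$, the renormalization group predicts a massless phase
between the ordered and the disordered phases~\cite{jose}. It is described by
a free compact boson with stiffness $K=\beta\Upsilon$, where $\Upsilon$ is
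the helicity modulus. At the upper transition, which is of the
Kosterlitz-Thouless (KT) type, $K$ drops from $2/\pi$ to zero~\cite{nelson}.
Duality maps the boson to another one whose stiffness $K^*$ satisfies
\begin{equation}
KK^*=K_d^2,\qquad K_d\equiv q/2\pi .
\label{eq:boson}
\end{equation}
Fr\"ohlich and Spencer proved that the massless phase exists when $q$ is
large~\cite{fs}. For the Villain potential, Elitzur, Pearson, and Shigemitsu
argued that $q\ge5$ suffices, because the self-dual temperature then lies
below the estimated KT temperature of the corresponding $XY$
model~\cite{elit}.

Baek, M\"akel\"a, Minnhagen, and Kim~\cite{baek} pointed out that this
argument fails for the five-state cosine model, whose self-dual temperature
$T_d\approx0.9291$ lies above $T_{\rm KT}\approx0.893$. In their simulations,
the response to an infinitesimal twist stayed finite above the upper
transition. Using the fluctuating twist boundary condition (FTBC), they traced
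this to a residual five-fold symmetry and proposed that the transition is
weaker than a KT transition. Kumano \emph{et al.}~\cite{kumano} found by a
high-temperature expansion that such a remnant occurs for every finite $q$.
They defined the helicity modulus of an $L\times L$ system through a quantized
twist instead:
\begin{equation}
\Upsilon_L=\frac{2\,\delta F}{(2\pi/q)^2},\qquad
\delta F=F(2\pi/q)-F(0),
\label{eq:y}
\end{equation}
where $\delta F$ is the interfacial free energy also measured in
Ref.~\cite{baek}. Monte Carlo~\cite{kumano,papa},
density-matrix~\cite{chatelain}, and tensor-network~\cite{li} calculations
support two KT transitions near $T=0.905$ and $T=0.95$, and field theory
predicts $K=5/2\pi$ at $T_d$~\cite{li}. All of this is either numerical or
assumes the boson description. We know of no proof that the five-state
stiffness near $T_d$ even reaches $2/\pi$.

In this work, we prove that for $q=5$ Eq.~(\ref{eq:boson}) holds on the
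lattice as an inequality, at every temperature and size, with no assumption
about the long-distance theory. For Eq.~(\ref{eq:h}) it gives
$\Upsilon_L\ge0.7956\,T$ whenever $T\le T_d$. The proof uses Ginibre's
two-replica device~\cite{ginibre}, which was applied to twisted interactions
in Ref.~\cite{mmp}. Applied to two vectors, it yields an inequality that Regev
and Stephens-Davidowitz found for lattice Gaussians~\cite{rsd} (see also
Ref.~\cite{ahps}). The new steps are to apply it to three vectors, which
singles out the boson exactly, and to combine the result with duality. A
qualitative trade-off between order and disorder in spin chains was proved by
Levin~\cite{levin}. We derive our bounds in Sec.~\ref{sec:twist} and discuss
what they do and do not settle in Sec.~\ref{sec:discuss}.

\section{Response to a quantized twist}
\label{sec:twist}

Let $w(k)$ be the Boltzmann weight of a bond whose spins differ by
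$2\pi k/q$, and let $\hat w(m)=q^{-1/2}\sum_k w(k)\omega^{mk}$ be the dual
weight, with $\omega=e^{2\pi i/q}$. We take $w$ to be even and both $w$ and
$\hat w$ to be positive. On an $L\times L$ torus, let $Z(a,b)$ be the
partition function with twists $2\pi a/q$ and $2\pi b/q$ across one seam in
each direction. Let $Z^*(a,b)$ be the same quantity for the weight $\hat w$.
By lattice symmetry, both are even in each argument and symmetric under
$a\leftrightarrow b$. We write
\[
z_a=\frac{Z(a,0)}{Z(0,0)},\qquad z^*=\frac{Z^*(1,0)}{Z^*(0,0)},
\]
so that $z_1=e^{-\beta\delta F}$.

To relate the two models, expand each bond weight in Fourier modes $m_e$.
The spin sum forces $m$ to be divergence-free modulo $q$, the powers of $q$
cancel, and the twists couple to the fluxes of $m$ through the seams. Every
such $m$ is the gradient of exactly $q$ dual spin configurations, with twists
given by those fluxes. Hence
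\begin{equation}
Z(a,b)=\frac1q\sum_{a',b'}\omega^{aa'+bb'}Z^*(a',b'),
\label{eq:dual}
\end{equation}
and the same holds with $Z$ and $Z^*$ exchanged. Since all Fourier
coefficients are positive, $z_1$ and $z^*$ lie in $(0,1)$. Moreover,
\begin{equation}
z^*=\frac{\sum_{a,b}\cos(2\pi a/q)\,Z(a,b)}{\sum_{a,b}Z(a,b)}
=\langle\cos\Delta\rangle_{\rm FTBC},
\label{eq:ftbc}
\end{equation}
where $\Delta$ is the twist in the $x$ direction and both twists fluctuate
over the multiples of $2\pi/q$.

Let us begin with the free boson of stiffness $K$. Summing over its winding
sectors gives $Z(a,b)/Z(0,0)=\vartheta_a(K)\vartheta_b(K)$, where
\begin{equation}
\vartheta_k(K)=\frac{\sum_n e^{-2\pi^2K(n+k/q)^2}}{\sum_n e^{-2\pi^2Kn^2}}
=\prod_{j\ge1}\left[1-\frac{2r_j\,[1-\cos(2\pi k/q)]}{(1+r_j)^2}\right].
\label{eq:theta}
\end{equation}
Here $r_j=e^{-(2j-1)/2K}$, and the second form follows from Poisson summation
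and Jacobi's triple product. The function $\vartheta_k(K)$ of $k$ is also the
Villain bond weight. As $K$ grows from $0$ to $\infty$, $\vartheta_1$
decreases strictly from $1$ to $0$, and for $q=5$ we have
$\vartheta_2<\vartheta_1$. By Poisson summation, the dual of the weight
$\vartheta_k(K)$ is proportional to $\vartheta_m(K_d^2/K)$. For any lattice
model we can thus define stiffnesses $K_L$ and $K_L^*$ by
\begin{equation}
z_1=\vartheta_1(K_L),\qquad z^*=\vartheta_1(K_L^*).
\label{eq:k}
\end{equation}
If only the terms $n=0$ are kept in Eq.~(\ref{eq:theta}), $K_L$ becomes
$\beta\Upsilon_L$.

We call $w$ \emph{ferromagnetic} if the matrix
\begin{equation}
W(s,t)=\chi(s,t)\;w\!\left(\frac{s+t}2\right)w\!\left(\frac{s-t}2\right),
\qquad s,t\in\mathbb Z_{2q},
\label{eq:w}
\end{equation}
is positive semidefinite. Here $\chi(s,t)=[1+(-1)^{s+t}]/2$, which is itself
positive semidefinite, makes $W$ vanish unless $s$ and $t$ have equal parity.
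The cosine weight is ferromagnetic because
$W=\chi\exp[2\beta\cos(\pi s/q)\cos(\pi t/q)]$. The same reasoning covers
$w=\exp\sum_mJ_m\cos(2\pi mk/q)$ with $J_m\ge0$. For the Villain weight
$w(k)=\sum_{j\equiv k}e^{-\kappa j^2/2}$, with $\kappa=K(2\pi/q)^2$, the
identity $j^2+j'^2=[(j+j')^2+(j-j')^2]/2$ gives
\begin{equation}
W(s,t)=\chi(s,t)\,[h(s)h(t)+h(s+q)h(t+q)],\qquad
h(s)=\sum_ne^{-\kappa(s+2qn)^2/4}.
\label{eq:rank}
\end{equation}
So this weight is ferromagnetic too, and its restriction to even $s$ and $t$
has rank at most two.

Our main result is that \emph{every ferromagnetic five-state model satisfies}
\begin{equation}
K_LK_L^*\ge\left(\frac5{2\pi}\right)^2
\label{eq:main}
\end{equation}
\emph{for every $L$, with equality if and only if
$Z(a,b)/Z(0,0)=\vartheta_a(K_L)\vartheta_b(K_L)$ for all $a$ and $b$.}
The proof has three steps.

The first step, valid for any $q$, writes products of partition functions as
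scalar products. Consider
\begin{equation}
\mathcal Z(A)=\sum_{n\in\mathbb Z_q^N}\prod_e w\big((Dn)_e+A_e\big),
\label{eq:gen}
\end{equation}
where $D$ is any integer matrix with one row per bond and $A$ is an integer
vector. The map $(u,v)\mapsto((u+v)/2,(u-v)/2)$ sends the pairs of equal
parity in $\mathbb Z_{2q}^2$ two-to-one onto $\mathbb Z_q^2$. Therefore
\begin{equation}
\mathcal Z(A)\mathcal Z(B)=2^{-N}\!\!\sum_{u,v\in\mathbb Z_{2q}^N}
\prod_i\chi(u_i,v_i)\prod_eW\big((Du+A+B)_e,\,(Dv+A-B)_e\big).
\label{eq:rep}
\end{equation}
Each factor is positive semidefinite and so has the form
$\sum_\alpha f_\alpha(s)f_\alpha(t)$ with real $f_\alpha$. Once the product is
expanded, the sums over $u$ and $v$ separate. Thus there are real vectors
$\Psi(C)$ such that
\begin{equation}
\mathcal Z(A)\mathcal Z(B)=\Psi(A+B)\cdot\Psi(A-B).
\label{eq:gram}
\end{equation}
In particular $|\Psi(C)|^2=\mathcal Z(C)\mathcal Z(0)$, and the
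Cauchy-Schwarz inequality gives
\begin{equation}
\mathcal Z(A)^2\mathcal Z(B)^2\le
\mathcal Z(A+B)\,\mathcal Z(A-B)\,\mathcal Z(0)^2 .
\label{eq:cs}
\end{equation}

The second step shows that the Villain weight is extremal when $q=5$. Fix $A$
and put $y_k=\mathcal Z(kA)/\mathcal Z(0)$, which is even and periodic in $k$.
Define
\[
\tilde y=\frac{\sum_k y_k\cos(2\pi k/q)}{\sum_k y_k}.
\]
We claim that for $q=5$ and $0<K<\infty$,
\begin{equation}
y_1=\vartheta_1(K)\quad\Longrightarrow\quad
y_2\ge\vartheta_2(K)\quad\text{and}\quad
\tilde y\le\vartheta_1(K_d^2/K).
\label{eq:ext}
\end{equation}
By Eq.~(\ref{eq:gram}), the vectors $\Psi(2kA)/\mathcal Z(0)$ with $k=0,1,2$
have scalar products $y_{k+l}y_{k-l}$. Since $y_3=y_2$ and $y_4=y_1$, the
matrix
\[
G=\begin{pmatrix}1&y_1^2&y_2^2\\ y_1^2&y_2&y_1y_2\\ y_2^2&y_1y_2&y_1
\end{pmatrix}
\]
is positive semidefinite. Hence $y_2\ge y_1^4$ and
\begin{equation}
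P(y_1,y_2)\equiv\det G
=y_1y_2-y_1^2y_2^2+2y_1^3y_2^3-y_1^5-y_2^5\ge0 .
\label{eq:p}
\end{equation}
(The zero set of $P$ is the Hulek-Craig model of Bring's curve~\cite{braden},
although we do not need this fact.) For the Villain weight itself, $G$ is
proportional to the matrix $W(2k,2l)$. Equation~(\ref{eq:rank}) then gives
$P(\vartheta_1,\vartheta_2)=0$ and $\vartheta_2\ge\vartheta_1^4$.

Now fix $y_1=\vartheta_1(K)$. On the range $y_2\ge y_1^4$ we have
$y_2^3\ge y_1^4y_2^2$, so
\[
\frac{\partial^2P}{\partial y_2^2}=-2y_1^2+12y_1^3y_2-20y_2^3
\le-2y_1^2\left[1-6y_1y_2+10(y_1y_2)^2\right]<0 .
\]
Thus $P$ is concave in $y_2$ on this range. It vanishes at
$y_2=\vartheta_2(K)<y_1$, and it is positive at $y_2=y_1$ because
\[
P(y_1,y_1)=y_1^2(1-y_1)^2(1+2y_1+2y_1^2).
\]
By concavity, $P<0$ for $y_1^4\le y_2<\vartheta_2(K)$, which
Eq.~(\ref{eq:p}) excludes. This proves $y_2\ge\vartheta_2(K)$. Next,
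$\tilde y$ is strictly decreasing in $y_2$, since $\cos(4\pi/5)$ is the
smallest of the values being averaged. It equals $\vartheta_1(K_d^2/K)$ at the
Villain point, which completes Eq.~(\ref{eq:ext}).

The third step returns to the torus. Apply Eq.~(\ref{eq:cs}) with $A$ the
twist $(a,0)$ and $B$ the twist $(0,b)$. Since $Z(a,-b)=Z(a,b)$, we obtain
\begin{equation}
Z(a,b)\,Z(0,0)\ge Z(a,0)\,Z(0,b).
\label{eq:fac}
\end{equation}
Now let the second twist fluctuate, and set
\begin{equation}
y_a=\frac{\sum_bZ(a,b)}{\sum_bZ(0,b)} .
\label{eq:marg}
\end{equation}
This is again of the form (\ref{eq:gen}), with $b$ as one more spin.
Summing Eq.~(\ref{eq:fac}) over $b$ gives $y_a\ge z_a$, and
Eq.~(\ref{eq:ftbc}) says that $\tilde y=z^*$. The Fourier coefficients of $y$
are proportional to $Z^*(m,0)>0$, so $y_1<1$. We may therefore write
$y_1=\vartheta_1(K')$, and $y_1\ge z_1$ means $K'\le K_L$.
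Equation~(\ref{eq:ext}) now yields
\begin{equation}
K_L^*\ge K_d^2/K'\ge K_d^2/K_L ,
\label{eq:chain}
\end{equation}
which is Eq.~(\ref{eq:main}).

If equality holds, then $y_1=z_1$ and $y_2=\vartheta_2(K_L)$. Applying
Eq.~(\ref{eq:ext}) to the sequence $z_a$ gives
$\vartheta_2(K_L)\le z_2\le y_2$, so $y_a=z_a=\vartheta_a(K_L)$ for all $a$.
Every term of Eq.~(\ref{eq:fac}) must then be an equality, and the ratios
$Z(a,b)/Z(0,0)$ are those of the boson. The converse follows from
Eq.~(\ref{eq:dual}).

We now apply this to the five-state cosine model. A five-state weight obeys
$\hat w=w$ precisely when $w(0)+2w(1)+2w(2)=\sqrt5\,w(0)$. For
Eq.~(\ref{eq:h}) this reads
\[
e^{-\beta[1-\cos(2\pi/5)]}+e^{-\beta[1-\cos(4\pi/5)]}=\frac{\sqrt5-1}2,
\]
whose unique solution defines $T_d$. At this temperature $K_L^*=K_L$, so
Eq.~(\ref{eq:main}) gives $K_L\ge5/2\pi$. Equivalently, $z_1=z^*\le z_d$,
where
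\[
z_d=\vartheta_1(5/2\pi)
=\frac{\sum_ne^{-\pi(5n+1)^2/5}}{\sum_ne^{-5\pi n^2}}=0.53353\ldots
\]

Other temperatures are reached by monotonicity. Give each bond its own
coupling $\beta_e\ge0$. The combination
$\mathcal Z(0)\,\partial_{\beta_e}\mathcal Z(A)
-\mathcal Z(A)\,\partial_{\beta_e}\mathcal Z(0)$ equals Eq.~(\ref{eq:rep})
with $B=0$ and an extra factor $-2\sin(\pi s/q)\sin(\pi t/q)$ on bond $e$. It
is minus a sum of squares, so $z_1$ is nonincreasing in $\beta$. Ginibre's
inequality~\cite{ginibre} states that, at $A=0$, the average of
$\cos(2\pi\,\ell\cdot n/q)$ is nondecreasing in each $\beta_e$ for every
integer vector $\ell$. By Eq.~(\ref{eq:ftbc}), $z^*$ is thus nondecreasing in
$\beta$. Using $-\ln z_d=0.62823\ldots$, we conclude that for every $L$,
\begin{align}
\beta\,\delta F&\ge-\ln z_d,\qquad \Upsilon_L\ge0.7956\,T
&&(T\le T_d),
\label{eq:low}\\
\langle\cos\Delta\rangle_{\rm FTBC}&\le z_d
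&&(T\ge T_d).
\label{eq:high}
\end{align}

We will also need a rough upper bound on $\delta F$. Write
$Z(a,b)={\rm Tr}\,(\mathcal T_a^LU^b)$, where $\mathcal T_a$ is the symmetric
transfer matrix of a row with twist $a$, and $U$ is the unitary global spin
rotation. Since $\hat w>0$, the matrix $\mathcal T_a$ is positive definite,
and hence $Z(a,b)\le Z(a,0)$. At $T_d$, Eq.~(\ref{eq:dual}) gives
$\sum_{a,b}Z(a,b)=5Z(0,0)$, so $1+24\max(z_1,z_2)\ge5$. Also
$z_1=z_4\ge z_2^4$ by Eq.~(\ref{eq:cs}). Therefore $z_1\ge6^{-4}$ at $T_d$,
and by monotonicity
\begin{equation}
\beta\,\delta F\le4\ln6\qquad(T\ge T_d).
\label{eq:upper}
\end{equation}

Equation~(\ref{eq:ext}) also controls spin correlations. Take the five-state
cosine model on a strip of $M$ rows with free boundaries, and two spins whose
columns are a distance $r$ apart. We claim that
\begin{equation}
\langle\cos(\theta_i-\theta_j)\rangle\le z_d^{\lfloor r/M\rfloor}
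\qquad(T\ge T_d).
\label{eq:strip}
\end{equation}
By Ginibre's inequality, we may lower the temperature to $T_d$. We may also
make the vertical bonds infinitely strong in the columns of $i$ and $j$, and
in every $M$th column counted from that of $i$. Each such column then acts as
a single spin, and the differences between successive ones are independent and
symmetrically distributed. The correlation factorizes into
$\lfloor r/M\rfloor$ equal factors and a remainder not exceeding one.

Each of the equal factors is $\tilde y$ for a block with two terminal spins,
$M^2$ horizontal bonds, and $(M-1)^2$ vertical bonds. Here $y_k$ is the
relative partition function of the block when the terminals differ by $k$.
The Fourier transform of $y$ is proportional to the corresponding partition
function of the dual block, whose terminals are the top and bottom faces. The
dual block is the same graph rotated by $90^\circ$, so $\tilde y=y_1$ at
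$T_d$. Equation~(\ref{eq:ext}) then gives $\tilde y\le z_d$, which proves
Eq.~(\ref{eq:strip}). The correlation length of the strip thus obeys
$M/\xi_M\ge0.62823$. For comparison, a boson with $K=5/2\pi$ has
$M/\xi_M=1/2K=\pi/5=0.62831\ldots$

Finally, a version of Eq.~(\ref{eq:main}) holds for all larger $q$. For every
$q\ge5$, every ferromagnetic weight, and every $L$,
\begin{equation}
\min(z_1,z^*)\le e^{-\pi/q}+e^{-\pi q/4}<e^{-4\pi/q^2}.
\label{eq:allq}
\end{equation}
Here $e^{-\pi/q}$ corresponds to $\beta\Upsilon_L=q/2\pi$ and $e^{-4\pi/q^2}$
to $\beta\Upsilon_L=2/\pi$. In other words, either the model or its dual is
always strictly stiffer than the KT value.

Write $p=e^{-\pi/q}$ and $\epsilon=e^{-\pi q/4}$. The second inequality in
Eq.~(\ref{eq:allq}) holds because
$e^{-4\pi/q^2}-p\ge p\pi(q-4)/q^2>0.3/q$, whereas $q\epsilon<0.1$. For the
first, suppose $z_1\ge p$ and take $y$ from Eq.~(\ref{eq:marg}), so that
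$y_1\ge p$. Equation~(\ref{eq:cs}) gives $y_{k+1}y_{k-1}\ge y_k^2y_1^2$, and
by induction $y_{k+1}/y_k\ge p^{2k+1}$. Thus $y_k/p^{k^2}$ is nondecreasing
on $0\le k\le q/2$, while $\cos(2\pi k/q)$ is decreasing. Chebyshev's sum
inequality then gives
\[
z^*=\tilde y\le
\frac{\sum_{-q/2<k\le q/2}\,p^{k^2}\cos(2\pi k/q)}
{\sum_{-q/2<k\le q/2}\,p^{k^2}} .
\]
Extend both sums to all integers. An added term with $|k|=q/2+j$ has modulus
at most $\epsilon e^{-\pi j}$, so each sum changes by at most
$[1+2/(e^\pi-1)]\epsilon<0.49\sqrt q\,\epsilon$. By Poisson summation, the
extended denominator is at least $\sqrt q$, and the extended numerator is
\[
\sqrt q\sum_ne^{-\pi(1+qn)^2/q}
\le\sqrt q\Big[p+2\sum_{n\ge1}e^{-\pi(q-2)n}\Big]
\le\sqrt q\,(p+0.01\,\epsilon).
\]
Hence $z^*\le(p+\epsilon/2)/(1-\epsilon/2)\le p+\epsilon$, where the last step
uses $p+\epsilon<1$.

\section{Discussion and Summary}
\label{sec:discuss}

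These bounds provide a substitute for the duality argument that
Ref.~\cite{baek} found to be missing for the cosine potential. Following
Ref.~\cite{kumano}, let us identify the phases by their twist response. Let
$T_{c1}$ be the infimum of the temperatures at which $\delta F$ stays bounded
as $L\to\infty$, and $T_{c2}$ the infimum of those at which it tends to zero.
For $q=5$, Eqs.~(\ref{eq:low}) and (\ref{eq:upper}) give
\[
T_{c1}\le T_d\le T_{c2}.
\]
Suppose that the upper transition is no stronger than a KT transition, in the
sense that $\liminf_L\beta\Upsilon_L\le2/\pi$ at $T_{c2}$. Any constant below
$0.7956$ would serve equally well. Then Eq.~(\ref{eq:low}) rules out
$T_{c2}=T_d$. There is consequently an interval of temperatures in which
$\delta F$ is bounded but does not tend to zero. Conversely, a single
transition would have to lie at $T_d$, with a helicity modulus of at least
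$1.249$ times the KT jump. No comparison with $T_{\rm KT}$ enters this
reasoning.

The constant in Eq.~(\ref{eq:main}) is optimal. The Villain weight attains it
for $L=1$, and the cosine model attains it as $L\to\infty$ if the boson
description is correct. It does not follow from self-duality alone. The weight
$w(0):w(1):w(2)=1:(\sqrt5-1)/2:0$ is self-dual but not ferromagnetic, and for
$L=1$ it gives $\beta\Upsilon_L\approx0.61<2/\pi$.

The case of equality also gives a test for the emergent $U(1)$ symmetry. If
$K_L\to5/2\pi$ at $T_d$, then Eq.~(\ref{eq:chain}) forces $K'\to5/2\pi$. The
argument following that equation then shows that all $25$ ratios
$Z(a,b)/Z(0,0)$ converge to their boson values. One measured number, which can
deviate in only one direction, therefore decides whether the whole response to
quantized twists is that of the boson.

Our results stop short of a proof of the KT scenario. They give no positive
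lower bound on $\Upsilon_L$ between $T_d$ and $T_{c2}$, so they do not fix the
size of the jump if $T_{c2}>T_d$, as the numerical work indicates. Nor do they
exclude a single, stronger transition at $T_d$. Indeed, Eq.~(\ref{eq:main})
also holds for the five-state Potts model, whose transition is of first order.
Excluding this possibility requires a property of the cosine potential beyond
the positivity of Eq.~(\ref{eq:w}).

In summary, we have proved that no ferromagnetic five-state model has a
smaller product of stiffness and dual stiffness than the free boson. For the
cosine potential, the finite-twist helicity modulus is at least $0.7956\,T$
for every size at all temperatures up to $T_d$. In this range, the residual
five-fold symmetry cannot make the response to a quantized twist weaker than
that of the self-dual $U(1)$ theory.

\end{document}
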